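\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\muS}{\mu_{\rm S}}
\newcommand{\muW}{\mu_{\rm W}}
\newcommand{\muc}{\mu_r^{\rm c}}
\newcommand{\XS}{X_{\rm S}}
\newcommand{\XW}{X_{\rm W}}
\newcommand{\NS}{N^{\rm S}}
\newcommand{\NW}{N^{\rm W}}
\newcommand{\Ber}{\mathcal{B}}
\DeclareMathOperator{\dist}{dist}

\keywords{Chase-escape; Gilbert graph; survival; extinction; percolation}
\subjclass[2020]{Primary 60K35; secondary 60K37}

\begin{document}

\title{Short proofs of the phase transitions\\ for chase-escape on Gilbert graphs}
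\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hinsen, Jahnel, Cali and Wary found regimes of global extinction and global survival for an infection that spreads on a Gilbert graph while being chased by white knights. We give elementary proofs of both of their theorems. Extinction follows from two first-moment estimates, and survival from a direct comparison with Bernoulli site percolation on a fine grid. We need no renormalization, no general domination theorem for dependent fields and no results for the process on trees. The arguments also bound both thresholds linearly.
\end{abstract}

\maketitle

\section{Setting and main results}

In chase-escape, one species spreads over a graph and a second species spreads over the territory of the first. Hinsen, Jahnel, Cali and Wary~\cite{HJCW} used these dynamics to describe malware in a wireless network. The malware passes between nearby devices, and so does a patch, carried by so-called \emph{white knights}, which may be installed only on infected devices. They proved that the malware can either die out or travel arbitrarily far, depending on the parameters. The purpose of this note is to give simpler proofs of these results. Earlier work is discussed in Section~\ref{sec-Stra}.

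\medskip
Fix $d\ge2$ and $r>0$. The \emph{Gilbert graph} $g_r(X)$ of a locally finite set $X\subset\R^d$ joins distinct points $x,y\in X$ when $|x-y|<r$, in which case we write $x\sim y$. Let $\muc$ be the infimum of the intensities at which the Gilbert graph of a homogeneous Poisson point process has an infinite cluster with positive probability.

Let $\XS$ and $\XW$ be independent homogeneous Poisson point processes with intensities $\muS\ge0$ and $\muW\ge0$, let $o$ be the origin, and put $V=\XS\cup\{o\}$. Each node of $g_r(V\cup\XW)$ is \emph{susceptible} (S), \emph{infected} (I) or a \emph{white knight} (W). At time zero, $o$ is infected, the nodes of $\XS$ are susceptible and those of $\XW$ are white knights. There are two transitions:
\begin{enumerate}
\item ${\rm S}\to{\rm I}$, at rate $\la$ times the number of infected neighbors, and
\item ${\rm I}\to{\rm W}$, at rate equal to the number of neighboring white knights.
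\end{enumerate}
We write $\P$ for the joint law of the nodes and the dynamics. The event $G$ of \emph{global survival} is that infected nodes are present at all times and that infinitely many nodes are infected at some time. Since degrees are unbounded, we first have to exclude explosion.

\begin{prop}[Well-definedness]\label{prop-well}
Almost surely, only finitely many transitions occur in each bounded time interval. In particular, up to a null set, $G$ is the event that infinitely many nodes are ever infected.
\end{prop}

Let $\kappa_r$ be the volume of a ball of radius $r$, and let $m=\muS\kappa_r$. For $m\ge1$ put
$$\rho(m)=2m-1-2\sqrt{m^2-m}\in(0,1],$$
the smaller root of the equation $(1+\la)^2=4m\la$. We will see after Lemma~\ref{lem-paths} that $\muS\ge\muc$ implies $m\ge1$. The following two results are Theorems~1.2 and~1.3 of the arXiv version of~\cite{HJCW}, with linear bounds added.

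\begin{thm}[Global extinction]\label{thm-ext}
We have $\P(G)=0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\muS<\muc$, with $\la\ge0$ and $\muW\ge0$ arbitrary.
\item[(ii)] $\muW>C(1+\la)$, with $\la\ge 0$ arbitrary, where $C=C(d,r,\muS)<\infty$.
\item[(iii)] $\muS\ge\muc$, $\la\le\rho(m)$ and $\muW>0$.
\end{enumerate}
\end{thm}

Thus the threshold $\muW^{\rm c}(\la,\muS)$ of~\cite{HJCW}, above which global survival is impossible, is always finite, and it vanishes for $\la\le\rho(m)$, the endpoint included. In the opposite direction, a fast infection can outrun any density of white knights.

\begin{thm}[Global survival]\label{thm-sur}
For every $\muS>\muc$ there is $C'=C'(d,r,\muS)<\infty$ such that $\P(G)>0$ for all $\muW\ge0$ and $\la>C'(1+\muW)$.
\end{thm}

Simulations and a heuristic in~\cite{HJCW} suggest that the two phases are separated by a roughly linear curve in the $(\la,\muW)$-plane. The theorems confine the transition between two straight lines. We make no claim that $\P(G)$ is monotone in the parameters.

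\medskip
Section~\ref{sec-Stra} describes the method and reduces Theorem~\ref{thm-ext} to two propositions. The remaining proofs are in Section~\ref{sec-Proofs}. For $\la=0$ the infection never moves, so from now on $\la>0$.

\section{Strategy of proofs}\label{sec-Stra}

The number $\rho(k)$ is the critical rate for chase-escape on the $k$-ary tree, found by Kordzakhia~\cite{Ko05}. Bordenave~\cite{Bo14} treated more general trees and the critical case. Durrett, Junge and Tang~\cite{DJT} gave a short derivation by path counting and the reflection principle, and observed that it yields extinction on graphs with cycles as well.

The proof of Theorem~\ref{thm-ext}(iii) in~\cite{HJCW} combines their estimate with an almost-sure bound on the connective constant and a restart at the first contact with a white knight. For part~(ii) and for Theorem~\ref{thm-sur}, that paper declares a node open if it transmits before it can be patched, and studies the open nodes by block constructions. Both constructions use the domination theorem of Liggett, Schonmann and Stacey~\cite{LSS}. The one for survival also uses the estimates of Penrose and Pisztora~\cite{PP} on the uniqueness of large clusters in boxes. Open nodes were later used on the configuration model~\cite{BHJR}, and for a variant with conversion on graphs of bounded degree~\cite{Conv}, where linear bounds on the critical rate are also obtained.

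We keep two ideas from this literature: counting paths, from~\cite{DJT}, and comparing the clocks at a single node, from~\cite{HJCW}. We use none of the results just quoted.

\medskip
We construct the process from passage times, as in~\cite{DJT}. Given the nodes, attach to each ordered pair $(x,y)$ of neighbors two exponential clocks, $a_{xy}$ of rate $\la$ and $b_{xy}$ of rate $1$, all independent. The clock $a_{xy}$ starts when the pair enters the state $({\rm I},{\rm S})$, and $b_{xy}$ starts when it enters $({\rm W},{\rm I})$. If the pair is still in that state when the clock rings, then $y$ adopts the state of $x$. A pair enters each state at most once, so lack of memory gives the required rates.

Let $T_x$ be the time at which $x$ is infected and $R_x$ the time at which it becomes a white knight, with value $\infty$ if this never happens. Thus $T_o=0$, while $T_x=\infty$ and $R_x=0$ for $x\in\XW$. Once explosion is excluded, the construction gives, with $\min\emptyset=\infty$,
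\begin{align}
T_y&=\min\{T_x+a_{xy}\colon x\sim y,\ T_x+a_{xy}<R_x\},&&y\in\XS,\label{eq-T}\\
R_y&=\min\{\max(R_x,T_y)+b_{xy}\colon x\sim y\},&&y\in V.\label{eq-R}
\end{align}
Tracing back who infected whom, we find for each node $x$ with $T_x<\infty$ a self-avoiding path from $o$ to $x$ in $g_r(V)$, its \emph{infection path}. The $a$-clocks along this path add up to $T_x$.

Let $\Gamma_n$ be the set of self-avoiding paths $o=x_0,\dots,x_n$ in $g_r(V)$. Let $a_1,b_1,a_2,b_2,\dots$ be independent exponential variables, the $a_k$ of rate $\la$ and the $b_k$ of rate $1$.

\begin{lem}[Counting paths]\label{lem-paths}
For measurable $A\subset(\R^2)^n$, the expected number of paths in $\Gamma_n$ with $(a_{x_{k-1}x_k},b_{x_{k-1}x_k})_{k\le n}\in A$ is $m^n\,\P\big((a_k,b_k)_{k\le n}\in A\big)$.
\end{lem}

\begin{proof}
Given the nodes, the clocks along each path have the law of $(a_k,b_k)_{k\le n}$. By the multivariate Mecke formula, $\E[\#\Gamma_n]=\muS^n\int\prod_{k=1}^n\mathbf 1\{|x_k-x_{k-1}|<r\}\,{\rm d}x_1\cdots{\rm d}x_n=m^n$.
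\end{proof}

In particular, there is no percolation when $m<1$, and so $\muc\kappa_r\ge1$. The two substantial parts of Theorem~\ref{thm-ext} are contained in the following propositions.

\begin{prop}[Slow infection]\label{prop-slow}
If $\muW>0$, $\la\le1$ and $4m\la\le(1+\la)^2$, then $\P(G)=0$.
\end{prop}

Along an infection path, the infection has to stay ahead of the patch that follows it from the origin. The time at which the origin is patched enters this comparison only as an additive constant, so no restart is needed. The rest is an exponential change of measure. Large-deviation comparisons of this kind are standard for such processes, see~\cite{AK90,Bo14}.

\begin{prop}[Many white knights]\label{prop-many}
There is $C=C(d,r,\muS)<\infty$ such that $\P(G)=0$ whenever $\muW>C(1+\la)$.
\end{prop}

Here we count paths of small cubes instead of paths of nodes, and let each cube be defended only by its own white knights. The first moment then factorizes.

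\begin{proof}[Proof of Theorem~\ref{thm-ext}]
If $\muS<\muc$, all clusters of $g_r(\XS)$ are finite. So is the cluster of $o$ in $g_r(V)$, which the infection cannot leave. This proves~(i). Part~(ii) is Proposition~\ref{prop-many}. Since $\la\le\rho(m)$ implies $\la\le1$ and $4m\la\le(1+\la)^2$, part~(iii) follows from Proposition~\ref{prop-slow}.
\end{proof}

We use the same notation for cubes in all proofs. Given $\delta>0$, let $Q_z=\delta z+[0,\delta)^d$ for $z\in\Z^d$, and put
$$\NS_z=\#(V\cap Q_z),\qquad \NW_z=\#(\XW\cap Q_z),\qquad D(z)=\{w\in\Z^d\colon\dist(Q_z,Q_w)\le r\}.$$
The number $K=\#D(z)$ does not depend on $z$, and $w\in D(z)$ if and only if $z\in D(w)$. We write $\Ber(p)$ for a random subset of $\Z^d$ that contains each site independently with probability $p$, and $\succeq$ for stochastic domination with respect to inclusion.

\medskip
The main simplification concerns Theorem~\ref{thm-sur}. Large blocks are used in~\cite{HJCW} to reach a percolation model of density close to one, which tolerates dependent defects. We use small cubes instead, in the classical way of approximating continuum percolation by a lattice model, see~\cite{MR}. The occupied cubes form an independent percolation model that is strictly supercritical, although perhaps barely so. One node per cube is enough to carry the infection, and it does so with high probability unless a nearby cube is overcrowded. This is the only source of dependence, and the next lemma removes it.

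\begin{lem}[Sparse obstacles]\label{lem-coins}
Let $0<\eps<1$, and let $Z\subset\Z^d$ contain each site independently, with probability at most $\eps^K$. Then
$$\{z\in\Z^d\colon D(z)\cap Z=\emptyset\}\succeq\Ber\big((1-\eps)^K\big).$$
\end{lem}

\begin{proof}
For each ordered pair $(z,w)$ with $w\in D(z)$, toss an independent coin that shows heads with probability $\eps$. The sites $w$ whose $K$ coins $(\cdot,w)$ all show heads form a copy $Z'$ of $\Ber(\eps^K)$, so we may couple $Z\subset Z'$. The sites $z$ whose $K$ coins $(z,\cdot)$ all show tails form a copy of $\Ber((1-\eps)^K)$, and each of them satisfies $D(z)\cap Z'=\emptyset$.
\end{proof}

The lemma is an easy special case of the type of domination proved in~\cite{LSS}. Splitting a Bernoulli variable into a product of coins is a known device; a version for edges appears in~\cite[Lemma~A.1]{Ott}.

\section{Proofs}\label{sec-Proofs}

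\begin{proof}[Proof of Proposition~\ref{prop-well}]
Run the process up to its possible explosion time. A node infected by time $t$ is the end of a self-avoiding path whose $a$-clocks add up to at most $t$. By Lemma~\ref{lem-paths}, the expected number of such paths is
$$\sum_{n\ge0}m^n\,\P(a_1+\dots+a_n\le t)\le\sum_{n\ge0}\frac{(m\la t)^n}{n!}<\infty.$$
Only these nodes can change their state by time $t$, each at most twice, so there is no explosion. If no node is infected at some time $t$, then nothing changes afterwards, and only finitely many nodes are ever infected. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-slow}]
We first show that $R_o<\infty$ almost surely on $G$. Suppose that $T_x<\infty=R_x$. By~\eqref{eq-T}, every neighbor of $x$ in $V$ is eventually infected, and by~\eqref{eq-R}, no neighbor of $x$ is ever a white knight. By induction, $R_o=\infty$ implies that $\XW$ has no point within distance $r$ of the cluster of $o$ in $g_r(V)$. If this cluster is infinite, as it is on $G$, then its $r$-neighborhood has infinite volume. Since $\XW$ is independent of the cluster and $\muW>0$, it misses this neighborhood with probability zero.

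It remains to show that $\P(G,\,R_o\le t)=0$ for each fixed $t$. On this event there is an infection path $o=x_0,\dots,x_n$ of every length $n$. Since $T_{x_k}<R_{x_{k-1}}$, equation~\eqref{eq-R} gives $R_{x_k}\le R_{x_{k-1}}+b_{x_{k-1}x_k}$. Hence
$$\sum_{j=1}^k a_{x_{j-1}x_j}=T_{x_k}\le R_{x_k}\le t+\sum_{j=1}^k b_{x_{j-1}x_j}\qquad\text{for all }k\le n.$$
With $Y_k=\sum_{j\le k}(b_j-a_j)$ and $A_n=\{Y_k\ge-t\text{ for all }k\le n\}$, Lemma~\ref{lem-paths} yields
$$\P(G,\,R_o\le t)\le m^n\,\P(A_n).$$
Put $\nu=(1+\la)/2$ and $\beta=(1-\la)/2\ge0$, and let $\tilde\P$ be the law under which all $a_j$ and $b_j$ are independent exponential variables of rate $\nu$. The density of $(a_j,b_j)$ under $\P$ is
$$\la e^{-\la a-b}=\frac{\la}{\nu^2}\,e^{-\beta(b-a)}\cdot\nu^2e^{-\nu(a+b)},$$
and $m\la/\nu^2\le1$ by assumption. Therefore
$$m^n\,\P(A_n)=\Big(\frac{m\la}{\nu^2}\Big)^n\,\tilde\E\big[e^{-\beta Y_n};A_n\big]\le e^{\beta t}\,\tilde\P(A_n).$$
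Under $\tilde\P$, the random walk $(Y_k)$ is symmetric and nondegenerate, so it is almost surely unbounded below. Thus $\tilde\P(A_n)\to0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-many}]
Take $\delta=r/(2\sqrt d)$, so that any two nodes in one cube are neighbors. For $w\in D(z)\setminus\{z\}$, draw an arrow $z\to w$ if there are neighbors $x\in V\cap Q_z$ and $y\in V\cap Q_w$ such that
$$a_{xy}<b_{vx}\qquad\text{for all }v\in\XW\cap Q_z.$$
By~\eqref{eq-T} and~\eqref{eq-R}, every infection that passes from one cube to another follows an arrow. On $G$, infinitely many sites can therefore be reached from $0$ along arrows, and for every $n$ there is a chain $0=z_0\to z_1\to\dots\to z_n$ of distinct sites.

Fix one of the at most $K^n$ candidates for such a chain. Given the nodes, the arrow $z\to w$ is present with probability at most $\NS_z\NS_w\,\la/(\la+\NW_z)$. Arrows leaving different sites involve different clocks, so they are conditionally independent. The counts in the cubes are independent too, and $\NS_z\le(\NS_z)^2$. Hence the chain is present with probability at most
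$$\E\bigg[\prod_{k=0}^{n-1}\NS_{z_k}\NS_{z_{k+1}}\frac{\la}{\la+\NW_{z_k}}\bigg]\le\prod_{k=0}^{n}\E\big[(\NS_{z_k})^2\big]\cdot\E\Big[\frac{\la}{\la+\NW_0}\Big]^n.$$
For $z\ne0$ we have $\E[(\NS_z)^2]=\muS\delta^d(1+\muS\delta^d)$. Since $\NW_0$ is Poisson with mean $\muW\delta^d$,
$$\E\Big[\frac{\la}{\la+\NW_0}\Big]\le\E\Big[\frac{1+\la}{1+\NW_0}\Big]\le\frac{1+\la}{\muW\delta^d}.$$
With $C=K\muS(1+\muS\delta^d)$ we obtain $\P(G)\le\E[(\NS_0)^2]\,\big(C(1+\la)/\muW\big)^n$, which tends to zero if $\muW>C(1+\la)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-sur}]
\emph{A supercritical lattice model.}
Dilating space shows that $\mu^{\rm c}_{r'}=(r/r')^d\muc$. We can thus choose $r'<r$ and $\mu'<\muS$ with $\mu'>\mu^{\rm c}_{r'}$, and then $\delta>0$ with $r'+2\sqrt d\,\delta<r$. Let $H$ be the graph on $\Z^d$ that joins distinct sites $z,w$ when $\dist(Q_z,Q_w)\le r'$. Any two nodes in $H$-adjacent cubes are then neighbors. Put
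$$p'=1-e^{-\mu'\delta^d}<p=1-e^{-\muS\delta^d}.$$
The cubes hit by a Poisson point process of intensity $\mu'$ form a copy of $\Ber(p')$, and an infinite cluster in its Gilbert graph of radius $r'$ gives an infinite $H$-cluster of these cubes. By translation invariance,
\begin{equation}\label{eq-perc}
\P\big(0\text{ lies in an infinite $H$-cluster of }\Ber(p')\big)>0.
\end{equation}
Fix $\eps\in(0,1)$ with $p(1-\eps)^{K+1}\ge p'$. All choices so far depend only on $d$, $r$ and $\muS$. Put
$$M=\eps^{-K}\big(1+(\muS+\muW)\delta^d\big),$$
and assume that $\la\ge K^2M/\eps$. This holds for $\la>C'(1+\muW)$ with a suitable $C'=C'(d,r,\muS)$.

\smallskip
\emph{Fast sites carry the infection.}
Let $O=\{z\colon\NS_z\ge1\}$ be the set of occupied sites. For $z\in O$ let $x_z$ be the lexicographically first node of $V\cap Q_z$, so that $x_0=o$. Call $z\in O$ \emph{fast} if
$$a_{x_zx_w}<\min_{y\sim x_z}b_{yx_z}\qquad\text{for every $H$-neighbor $w\in O$ of $z$,}$$
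and let $F$ be the set of fast sites. If $z$ is fast and $x_z$ is ever infected, then by~\eqref{eq-T} and~\eqref{eq-R} so are all these nodes $x_w$. Hence $G$ occurs if $0$ lies in an infinite $H$-cluster of $F$. By~\eqref{eq-perc}, it suffices to prove that $F\succeq\Ber(p')$.

\smallskip
\emph{Comparison with independent percolation.}
Call $w$ \emph{crowded} if $\NS_w+\NW_w>M$, and let $U$ be the set of sites $z$ for which $D(z)$ contains no crowded site. We reveal the randomness in three stages.
\begin{enumerate}
\item \emph{The occupied sites.} Clearly $O\succeq\Ber(p)$.

\item \emph{The nodes.} Given $O$, the variables $\NS_w+\NW_w$ are independent. Their conditional means are at most $1+(\muS+\muW)\delta^d$, because a Poisson variable of mean $u$, conditioned to be positive, has mean $u/(1-e^{-u})\le1+u$. (For $w=0$ the conditioning is void, and the summand $1$ accounts for $o$.) By Markov's inequality, each site is crowded with conditional probability at most $\eps^K$. Lemma~\ref{lem-coins} gives $U\succeq\Ber((1-\eps)^K)$ conditionally on $O$.

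\item \emph{The clocks.} Given all nodes, the sites of $O$ are fast independently, since they use different clocks. If $z\in O\cap U$, then $x_z$ has at most $KM$ neighbors. Each of the at most $K$ inequalities required of $z$ therefore fails with probability at most $KM/(\la+KM)$, and $z$ is fast with probability at least $1-K^2M/\la\ge1-\eps$.
\end{enumerate}
We apply these three facts in reverse order, with Bernoulli sets independent of everything else, and obtain
$$F\succeq O\cap U\cap\Ber(1-\eps)\succeq O\cap\Ber\big((1-\eps)^{K+1}\big)\succeq\Ber\big(p(1-\eps)^{K+1}\big)\succeq\Ber(p').\qedhere$$
\end{proof}

\end{document}
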